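\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\kk}{\Bbbk}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tg}{\widetilde{\mathfrak{g}}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\hl}{{\hat\lambda}}
\newcommand{\bA}{\overline{A}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
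\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title{Torsion-free sheaves on curves with double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $r\geq 1$, we study torsion-free sheaves of rank $r$ on a reduced projective curve $C$ in characteristic zero whose singularities are double points. We prove that the stack of these sheaves is reduced and Cohen--Macaulay, that the moduli space of semistable sheaves is reduced, and that both vary flatly with $C$. This extends theorems of Seshadri~\cite{Ses82} and Faltings~\cite{Fal96} from nodes to cusps, tacnodes and all other singularities of type $A$. The underlying local result is that, for every polynomial $g$, the equations $XY=YX$ and $Y^2=g(X)$ in two $n\times n$ matrices define a Cohen--Macaulay scheme of dimension $n^2$.
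\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $r\geq 1$ and a reduced projective curve $C$ over an algebraically closed field $\kk$ of characteristic zero. Moduli spaces of rank $r$ vector bundles on $C$ are compactified by torsion-free sheaves \cite{New78,Ses82}. Suppose for a moment that $C$ is integral with planar singularities. For $r=1$, a classical theorem of Altman--Iarrobino--Kleiman~\cite{AIK77} says that the compactification is an integral local complete intersection. For $r\geq 2$, Rego~\cite{Reg82} proved that it is still irreducible, which leaves the question of whether it is reduced. Seshadri~\cite{Ses82} answered this for nodal curves, and in that case the work of Strickland~\cite{Str82} and Faltings~\cite{Fal96} shows that the moduli stack is Cohen--Macaulay and flat in families. As far as we know, these properties have remained open in higher rank for all other planar singularities, including the ordinary cusp.

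Our main result settles the problem for curves with \emph{at worst double points}, that is, with singularities of the form $y^2=x^k$. We say that a sheaf has rank $r$ if it has rank $r$ on every component of $C$. Write $\cT_r(C)$ for the stack of torsion-free sheaves of rank $r$. Given a polarisation, write $U_C(r,\chi)$ for the moduli space of those that are semistable with Euler characteristic $\chi$, with its natural scheme structure \cite{Sim94}.

\begin{theorem}\label{thm:main}
Let $C$ be a reduced projective curve with at worst double points. For all $r\geq 1$, the stack $\cT_r(C)$ is reduced and Cohen--Macaulay. Each moduli space $U_C(r,\chi)$ is reduced, and its stable locus is Cohen--Macaulay.
\end{theorem}

Our method does not reach planar singularities of multiplicity three or more, and we do not know whether $U_C(r,\chi)$ is Cohen--Macaulay at strictly semistable points. We can, however, allow the curve to vary:

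\begin{theorem}\label{thm:families}
Let $T$ be a scheme of finite type over $\kk$, and let $\cC\to T$ be a flat projective family of reduced curves with at worst double points. Then the relative stack $\cT_r(\cC/T)$ and the relative moduli space $U_{\cC/T}(r,\chi)$ are flat over $T$. Both are normal if $T$ is a normal variety and the general fibre of $\cC\to T$ is smooth.
\end{theorem}

This applies, for example, to the families of curves in the first steps of the Hassett--Keel programme, over which Grimes~\cite{Gri14} constructed universal moduli spaces of sheaves. It also extends the Verlinde formula, in its Euler characteristic form, to our singular curves. Let $\Theta$ be the line bundle on $U_C(r,0)$ obtained by descent from the inverse of the determinant of cohomology.

\begin{corollary}\label{cor:Verlinde}
Let $C$ be a connected, reduced projective curve with at worst double points. For every integer $k$, the number $\chi\big(U_C(r,0),\Theta^{k}\big)$ is the same as for a smooth curve whose genus is the arithmetic genus of $C$.
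\end{corollary}

\subsection{Commuting matrices}
For $g\in\kk[x]$, let $C_g\subset\mathbb{A}^2$ be the curve $y^2=g(x)$. Modules of dimension $n$ over its coordinate ring are parametrised by the scheme
\[
\Rep_n(g):=\big\{(X,Y)\in\mathfrak{gl}_n\times\mathfrak{gl}_n \mid XY=YX,\ Y^2=g(X)\big\}.
\]
The results above are consequences of the following statement.

\begin{theorem}\label{thm:matrices}
Let $n\geq 1$. For every $g\in\kk[x]$, the scheme $\Rep_n(g)$ is Cohen--Macaulay of pure dimension $n^2$. It is reduced if $g\neq 0$, and integral if $g$ is not a square. For each $e\geq 0$, these schemes form a flat family over the affine space of polynomials $g$ of degree at most $e$.
\end{theorem}

Thus, for instance, the entries of $XY-YX$ and $Y^2-X^3$ generate a prime ideal. For $g=x^2$, a linear change of coordinates gives the scheme $XY=YX=0$ studied in \cite{Str82}. For $g=x^k$, Huang--Jiang~\cite{HJ23} computed the motivic classes of the underlying varieties. Sempliner--Yang~\cite{SY26} recently proved that the scheme of all commuting pairs is normal and Cohen--Macaulay. That does not give Theorem~\ref{thm:matrices} by a complete intersection argument, because the $n^2$ equations $Y^2=g(X)$ cut out a subscheme of codimension only $n$, and we do not use their theorem.

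\subsection{Outline of the argument}
Every curve $C_g$ degenerates to the double line $y^2=0$, and most of the work goes into proving that the coordinate ring $A$ of $\Rep_n(0)$ is Cohen--Macaulay. The scheme $\Rep_n(0)$ has one component $Z_\ell$ for each possible rank $0\leq\ell\leq n/2$ of $Y$. We proceed in three steps.

First, we use line bundles on the Grothendieck--Springer resolution to build Cohen--Macaulay modules $M(\ell)$ of dimension $n^2$ whose relations can be recognised from their highest weights. The building blocks are analogues on $\mathfrak{gl}_n$ of the modules on the nilpotent cone studied by Broer~\cite{Bro93} and Bezrukavnikov~\cite{Bez03}.

Secondly, we pass to the quotient of $A$ by the nilpotent ideal $\fa$ generated by the traces $\tr(X^aY)$, and we filter it by the ideals of minors of $Y$. The description of invariants by traces and contractions shows that the $\ell$th subquotient $J_\ell$ degenerates to a quotient of $M(\ell)$. A dimension count shows that this quotient is $M(\ell)$ itself, so $J_\ell$ is Cohen--Macaulay.

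Finally, Jacobi's formula for the minors of an inverse matrix shows that $A$ has a filtration whose factors are quotients of the modules $J_\ell$, with $J_\ell$ used $2^{n-2\ell}$ times. The multiplicity of $A$ along $Z_\ell$ is at least $2^{n-2\ell}$, so none of these quotients is proper.

\subsection{On projective curves}
The stack $\cT_r(C)$ has a smooth cover by open subsets of Quot schemes of points on $C$. The complete local rings of those Quot schemes depend only on the complete local rings of $C$, so we may compute them on the curves $C_g$. This reduces Theorems~\ref{thm:main} and~\ref{thm:families} to Theorem~\ref{thm:matrices}.

\medskip
\noindent\textbf{Notation.}
Set $V=\kk^n$, $G=\GL(V)$ and $\fg=\mathfrak{gl}(V)$. We write $\kk[X,Y]$ for the polynomial ring in the entries of two generic matrices, and $S:=\kk[X]=\kk[\fg]$. The ideal generated by a matrix means the ideal generated by its entries. The irreducible $G$-module of highest weight $\nu$ is $V_\nu$, and a \emph{type} of a $G$-module is the highest weight of an irreducible summand. Weights, and partitions of a given integer, are ordered by dominance. The number of parts of a partition $\lambda$ is $\ell(\lambda)$.

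\section{Equivariant modules for the adjoint action}

We describe the highest weight vectors in $\kk[X,Y]$, and we give a presentation for the module of sections of a dominant line bundle on a partial Grothendieck--Springer resolution.

\subsection{Traces and contractions}
Every dominant weight whose entries sum to zero has the form
\[
[\alpha,\beta]:=(\alpha_1,\alpha_2,\dots,0,\dots,0,\dots,-\beta_2,-\beta_1),
\]
where $\alpha$ and $\beta$ are partitions of some $m\geq 0$ with $\ell(\alpha)+\ell(\beta)\leq n$. Choose highest weight vectors $v\in V^{\otimes m}$ of weight $(\alpha_1,\alpha_2,\dots)$ and $\xi\in(V^*)^{\otimes m}$ of weight $(\dots,-\beta_2,-\beta_1)$.

\begin{lemma}\label{lem:hw}
Each highest weight vector of weight $[\alpha,\beta]$ in $\kk[X,Y]$ is a linear combination of functions
\begin{equation}\label{eqn:hw}
\tau\cdot\big\langle \xi,\ \pi\,(w_1\otimes\dots\otimes w_m)\,v\big\rangle,
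\end{equation}
where $\pi\in\fS_m$, the $w_i$ are nonempty words in $X$ and $Y$, and $\tau$ is a product of traces of nonempty words.
\end{lemma}

\begin{proof}
The vector $v\otimes\xi$ generates a summand $V_{[\alpha,\beta]}$ of $V^{\otimes m}\otimes(V^*)^{\otimes m}$. The given vector is therefore the image of $v\otimes\xi$ under a $G$-equivariant linear map $V^{\otimes m}\otimes(V^*)^{\otimes m}\to\kk[X,Y]$. Such a map is an invariant polynomial in $X$, $Y$, vectors $v_1,\dots,v_m$ and covectors $\xi_1,\dots,\xi_m$ that is linear in each vector and covector. The ring of invariants of matrices, vectors and covectors is generated by the traces of words $w$ and the contractions $\xi_i(wv_j)$; see Procesi~\cite{Pro76} or Lusztig~\cite[Theorem~1.3]{Lus98}. This gives \eqref{eqn:hw}, except that some $w_i$ may be empty. Such terms vanish, because $v$ involves only the first $\ell(\alpha)$ basis vectors while $\xi$ involves only the last $\ell(\beta)$ dual basis vectors.
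\end{proof}

\subsection{Standard modules}
Let $B\subset G$ be the lower triangular Borel subgroup, and write $\tg=G\times^B\mathfrak{b}$ and $\tN=T^*(G/B)\subset\tg$. For a dominant weight $\nu$, let $\cL_\nu$ be the line bundle on $G/B$ with $H^0(\cL_\nu)=V_\nu$. It descends to $G/P$, where $P\supseteq B$ is the largest parabolic subgroup to which $\nu$ extends. We use the same symbol for all pullbacks of this bundle. Let $L$ be the Levi subgroup of $P$, write $\mathfrak{p}=\mathfrak{l}\oplus\mathfrak{u}$, and define
\[
\tg_\nu:=G\times^P\mathfrak{p}\subseteq G/P\times\fg,\qquad R_\nu:=\kk[\mathfrak{l}]^L,\qquad \nabla_\nu:=H^0(\tg_\nu,\cL_\nu).
\]
By Kostant~\cite{Kos63}, the morphism $\tg_\nu\to\Spec R_\nu$ is flat with reduced fibres. The next result is the version over $\fg$ of results from \cite{Bro93,Bez03}, and we include a proof.

\begin{proposition}\label{prop:standard}
Let $\nu$ be a dominant weight.
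\begin{enumerate}
\item[(i)] Restriction of sections fits into an exact sequence $S\otimes W\to S\otimes V_\nu\to\nabla_\nu\to 0$ of equivariant $S$-modules, where every type of the $G$-module $W$ is strictly less than $\nu$.
\item[(ii)] The graded $R_\nu$-module $\nabla_\nu$ is free, and its formation commutes with base change in $R_\nu$.
\item[(iii)] We have $\nabla_\nu\otimes_{R_\nu}\kk=H^0(\tN,\cL_\nu)$, and $H^i(\tN,\cL_\nu)=0$ for $i>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that no $H^i(\tg_\nu,\cL_\nu)$ has a type $\sigma<\nu$. Indeed,
\[
\Hom_G\big(V_\sigma,H^i(\tg_\nu,\cL_\nu)\big)=H^i\big(\mathfrak{u},V_\sigma^*\otimes\kk[\mathfrak{p}]\otimes\kk_\nu\big)^L.
\]
All weights of $\wedge^i\mathfrak{u}^*\otimes\kk[\mathfrak{p}]$ have nonnegative inner product with $\nu$. If the space above is nonzero, then $V_\sigma$ has a weight $\mu$ with $(\mu,\nu)\geq(\nu,\nu)$. This is impossible for $\sigma<\nu$, because then $\|\mu\|\leq\|\sigma\|<\|\nu\|$.

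Next, push forward the Koszul resolution of $\tg_\nu$ in $G/P\times\fg$. By \cite[Theorems~5.1.2 and~5.4.1]{Wey03}, this gives a minimal equivariant complex of graded free $S$-modules
\[
\mathbb{F}_i=\bigoplus_{q\geq 0}S\otimes H^q\big(G/P,\Omega^{i+q}\otimes\cL_\nu\big)\qquad\text{with}\qquad H_{-i}(\mathbb{F}_\bullet)=H^i(\tg_\nu,\cL_\nu).
\]
The weights of the fibre of $\Omega^p\otimes\cL_\nu$ have the form $\nu-\gamma$, where $\gamma$ is a sum of $p$ distinct positive roots that are not roots of $L$. By Bott's theorem, each type $\sigma$ of its cohomology satisfies $\sigma+\rho=w\nu+w(\rho-\gamma)$ for some such $\gamma$ and some $w\in\fS_n$, where $\rho=(n-1,\dots,1,0)$. Now $w\nu\leq\nu$, and $w(\rho-\gamma)\leq\rho$ because $\rho-\gamma$ is a weight of $V_\rho$. Thus $\sigma\leq\nu$. Equality forces $w\nu=\nu$ and $\gamma=\rho-w^{-1}\rho$, so $(\gamma,\nu)=0$ and hence $p=0$. Apart from the summand $S\otimes V_\nu$ of $\mathbb{F}_0$, therefore, all generators of $\mathbb{F}_\bullet$ have type strictly less than $\nu$.

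If $i$ is least with $\mathbb{F}_i\neq 0$, then minimality gives $H_i(\mathbb{F}_\bullet)\otimes_S\kk=\mathbb{F}_i\otimes_S\kk$. The first paragraph now forces $i=0$ and $\mathbb{F}_0=S\otimes V_\nu$. This proves (i), and it shows that $H^i(\tg_\nu,\cL_\nu)=0$ for $i>0$.

It follows that a finite \v{C}ech complex of flat $R_\nu$-modules resolves $\nabla_\nu$. Hence $\nabla_\nu$ is flat, and so graded free, and the resolution stays exact after any base change. This gives (ii). The fibre of $\tg_\nu$ over the origin is $G\times^P(\mathcal{N}_L+\mathfrak{u})$, where $\mathcal{N}_L$ is the nilpotent cone of $\mathfrak{l}$. This variety is normal with rational singularities \cite{Kos63,Hes76}, and $\tN$ is a resolution of it, so (iii) follows.
\end{proof}

\section{A family of Cohen--Macaulay modules}

This section constructs the modules that will serve as models for the subquotients of the coordinate ring of $\Rep_n(0)$.

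\subsection{The modules $M(\ell)$}
Let $\mathsf{P}$ be the set of partitions with at most $n/2$ parts. For $\lambda\in\mathsf{P}$, put $\hl:=[\lambda,\lambda]$ and $\Des(\lambda):=\{i\mid\lambda_i>\lambda_{i+1}\}$. Write $\varpi_i=(1^i)$. Multiplication of sections makes
\[
D:=\bigoplus_{\lambda\in\mathsf{P}}D_\lambda,\qquad D_\lambda:=H^0(G/B\times\fg,\cL_\hl)=S\otimes V_\hl
\]
into an $S$-algebra with $D_\lambda D_\mu=D_{\lambda+\mu}$. We grade it by placing the entries of $X$ in degree one and $V_\hl$ in degree $|\lambda|$.

Let $\lambda\in\mathsf{P}$ have $\ell$ parts. A point of $\tg_\hl$ is a matrix $X$ together with an $X$-stable partial flag consisting of subspaces $F_i$ and $F_{n-i}$ for $i\in\Des(\lambda)$, where subscripts denote dimension. Let $f_i^+(t)$ and $f_i^-(t)$ be the characteristic polynomials of $X$ on $F_i$ and on $V/F_{n-i}$ respectively. Let $\fc_\lambda\subset R_\hl$ be the ideal generated by the coefficients of $f_i^+-f_i^-$ for $i\in\Des(\lambda)$, and define
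\[
M_\lambda:=\nabla_\hl/\fc_\lambda\nabla_\hl.
\]
Write $x_i$ for the function on $\tg$ giving the eigenvalue of $X$ on $F_i/F_{i-1}$. The ideal $\fc_\lambda$ equates the characteristic polynomials of opposite Levi blocks, so
\begin{equation}\label{eqn:Rbar}
R_\hl/\fc_\lambda=\kk[x_1,\dots,x_\ell]^{\fS_\lambda}\otimes\kk[x_{\ell+1},\dots,x_{n-\ell}]^{\fS_{n-2\ell}},
\end{equation}
where $\fS_\lambda\subseteq\fS_\ell$ is the stabiliser of $\lambda$. By Proposition~\ref{prop:standard}, the module $M_\lambda$ is a quotient of $D_\lambda$, it is free over the ring \eqref{eqn:Rbar}, and it is the space of sections of $\cL_\hl$ on the subscheme of $\tg_\hl$ cut out by $\fc_\lambda$. That subscheme is reduced, being flat with reduced fibres over an affine space. It is the image of the subbundle
\[
\tg(\ell):=\{x_i=x_{n+1-i}\text{ for }1\leq i\leq\ell\}\subseteq\tg.
\]
Therefore $M_\lambda$ is the image of the restriction map $D_\lambda\to H^0(\tg(\ell),\cL_\hl)$.

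For $0\leq\ell\leq n/2$, let $D(\ell)$ be the image of $\bigoplus_{\ell(\lambda)\leq\ell}D_\lambda$ under restriction to $\tg(\ell)$. This ring is a domain because $\tg(\ell)$ is integral. We regard it as a quotient of $D$ by sending $D_\lambda$ to zero when $\ell(\lambda)>\ell$. It contains the nonzero ideal
\[
M(\ell):=\bigoplus_{\ell(\lambda)=\ell}M_\lambda.
\]

\subsection{The Cohen--Macaulay property}
Fix $0\leq\ell\leq n/2$. For $I\subseteq\{1,\dots,\ell\}$, consider the $D(\ell)$-module
\[
K_I:=\bigoplus_{I\subseteq\Des(\lambda)\subseteq\{1,\dots,\ell\}}H^0(\tN,\cL_\hl).
\]

\begin{lemma}\label{lem:KI}
The module $K_I$ is Cohen--Macaulay of dimension $n^2-n+\ell$.
\end{lemma}

\begin{proof}
Let $\mathcal{W}$ be the total space of $\bigoplus_{i\leq\ell}\cL_{\hat\varpi_i}^{-1}$ over $\tN$. It is smooth of dimension $n^2-n+\ell$, and it is projective over the affine space $\mathbb{A}:=\fg\times\prod_{i\leq\ell}V_{\hat\varpi_i}^*$. Let $\Delta_I$ be the sum over $i\in I$ of the divisors on which the $i$th fibre coordinate vanishes. Then $K_I=H^0(\mathcal{W},\cO(-\Delta_I))$, and the higher cohomology of $\cO(-\Delta_I)$ vanishes for every $I$ by Proposition~\ref{prop:standard}(iii). The canonical bundle of $\tN$ is trivial, so $\omega_{\mathcal{W}}(\Delta_I)=\cO(-\Delta_{I'})$, where $I'$ is the complement of $I$. Grothendieck duality gives
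\[
\Ext^p_{\kk[\mathbb{A}]}\big(K_I,\kk[\mathbb{A}]\big)\cong H^{p-c}\big(\mathcal{W},\cO(-\Delta_{I'})\big)\qquad\text{for }c=\dim\mathbb{A}-\dim\mathcal{W}.
\]
This vanishes for $p\neq c$, as required.
\end{proof}

\begin{proposition}\label{prop:MCM}
The $D$-module $M(\ell)$ is Cohen--Macaulay of dimension $n^2$, and every proper quotient of $M(\ell)$ has smaller dimension.
\end{proposition}

\begin{proof}
The ring
\begin{equation}\label{eqn:Sigma}
\Sigma_\ell:=\kk[x_1,\dots,x_\ell]^{\fS_\ell}\otimes\kk[x_{\ell+1},\dots,x_{n-\ell}]^{\fS_{n-2\ell}}
\end{equation}
is a polynomial ring on $n-\ell$ generators, and it acts on $M(\ell)$ by $D$-linear endomorphisms. The algebra of endomorphisms generated by $D$ and $\Sigma_\ell$ is finite over $D$, so we may compute depth and dimension over $D\otimes\Sigma_\ell$.

The ring \eqref{eqn:Rbar} is free over $\Sigma_\ell$, with basis the Schubert polynomials $\mathsf{s}_w(x_1,\dots,x_\ell)$ of those $w\in\fS_\ell$ whose descent set $\Des(w)$ lies in $\Des(\lambda)$; see \cite{Mac91}. Hence $M(\ell)$ is free over $\Sigma_\ell$, and the generators of $\Sigma_\ell$ form a regular sequence on it. It suffices to show that $\overline{M}:=M(\ell)\otimes_{\Sigma_\ell}\kk$ is Cohen--Macaulay of dimension $n^2-n+\ell$.

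The summand $\overline{M}_\lambda$ is free over the finite-dimensional graded algebra $H_\lambda:=(R_\hl/\fc_\lambda)\otimes_{\Sigma_\ell}\kk$, and $\overline{M}_\lambda\otimes_{H_\lambda}\kk=H^0(\tN,\cL_\hl)$. Since $\Des(\lambda)\subseteq\Des(\lambda+\mu)$, the subspaces $\bigoplus_\lambda H_\lambda^{\geq s}\overline{M}_\lambda$ for $s\geq 0$ form a finite filtration of $\overline{M}$ by $D$-submodules. The $s$th factor is $\bigoplus_\lambda H^s_\lambda\otimes H^0(\tN,\cL_\hl)$, and $a\in D(\ell)$ acts on it by $\mathsf{s}_w\otimes u\mapsto\mathsf{s}_w\otimes au$. This factor is therefore the direct sum of the modules $K_{\Des(w)\cup\{\ell\}}$ over all $w\in\fS_\ell$ of length $s$. (For $\ell=0$ we simply have $\overline{M}=K_\varnothing$.) The first assertion now follows from Lemma~\ref{lem:KI}.

A nonzero submodule of $M(\ell)$ is a nonzero ideal of the domain $D(\ell)$, and it annihilates the corresponding quotient. This gives the second assertion.
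\end{proof}

\section{Modules on the double line}

We now study the ring $A:=\kk[X,Y]/(XY-YX,Y^2)$. For $0\leq\ell\leq n/2$, the locus in $\Rep_n(0)$ where $Y$ has rank $\ell$ is a vector bundle over a conjugacy class, with fibre the centraliser of $Y$. Its closure $Z_\ell$, with the reduced structure, is thus a variety of dimension $n^2$. The $Z_\ell$ are the irreducible components of $\Rep_n(0)$.

Let $\fa\subset A$ be the ideal generated by $\tr(X^aY)$ for $a\geq 0$, and set $\bA:=A/\fa$. Write $I_\ell$ for the ideal generated by the entries of $\wedge^\ell Y$, so $I_0$ is the unit ideal, and define
\[
J_\ell:=I_\ell\bA/I_{\ell+1}\bA.
\]

\subsection{Matrices of square zero}
The structure of the ring $E:=\kk[Y]/(Y^2,\tr Y)$ is known (see \cite{Str87} and \cite[Chapter~8]{Wey03}), but what we need follows quickly from Lemma~\ref{lem:hw}. Let $\delta_i$ be the minor of $Y$ on the last $i$ rows and first $i$ columns, and put $\delta^\lambda:=\prod_i\delta_i^{\lambda_i-\lambda_{i+1}}$. Write $\mathbb{S}_\alpha$ for the Schur functor of a partition $\alpha$.

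\begin{lemma}\label{lem:E}
We have $E=\bigoplus_{\lambda\in\mathsf{P}}E_\lambda$, where $E_\lambda\cong V_\hl$ has highest weight vector $\delta^\lambda$. Moreover:
\begin{enumerate}
\item[(i)] for any partition $\alpha$, the entries of $\mathbb{S}_\alpha(Y)$ lie in $\bigoplus_{\mu\leq\alpha}E_\mu$;
\item[(ii)] $E_\lambda E_\mu\subseteq\bigoplus_{\kappa\leq\lambda+\mu}E_\kappa$, and we may identify each $E_\lambda$ with $V_\hl$ so that the component $E_\lambda\otimes E_\mu\to E_{\lambda+\mu}$ is the product in $D$;
\item[(iii)] $I_\ell E=\bigoplus_{\ell(\lambda)\geq\ell}E_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $E$, the only nonzero nonempty word is $Y$, and its trace is zero. By Lemma~\ref{lem:hw}, each highest weight vector of weight $[\alpha,\beta]$ is a combination of the functions $\langle\xi,Y^{\otimes m}\pi v\rangle$. These vanish unless $\alpha=\beta$, because $Y^{\otimes m}$ preserves the isotypic components of $V^{\otimes m}$. For $\alpha=\beta$, each is a multiple of the entry of $\mathbb{S}_\alpha(Y)$ joining the highest and lowest weight vectors, which is $\delta^\alpha$. The functions $\delta_i$ for $i\leq n/2$ are all nonzero on a suitable matrix of square zero, so the decomposition follows.

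The entries of $\mathbb{S}_\alpha(Y)$ span a quotient of $V_\alpha\otimes V_\alpha^*$. If $E_\mu$ occurs in it, then $|\mu|=|\alpha|$ and $\hat\mu\leq(\alpha_1-\alpha_n,\alpha_2-\alpha_{n-1},\dots)$. Comparing partial sums gives $\mu\leq\alpha$, which is (i). The inclusion in (ii) follows in the same way. For the identification, match $\delta^\lambda$ with the corresponding product of highest weight sections of the bundles $\cL_{\hat\varpi_i}$.

By (i), the entries of $\wedge^\ell Y$ span $E_{\varpi_\ell}$ for $\ell\leq n/2$, and they vanish otherwise. Any partition $\kappa\leq\varpi_\ell+\mu$ has at least $\ell$ parts, while $\delta^\lambda\in I_\ell$ whenever $\ell(\lambda)\geq\ell$. This gives (iii).
\end{proof}

\subsection{The filtration by minors}
The ring $\bA$ is a quotient of $S\otimes E$, so each $\lambda\in\mathsf{P}$ determines an equivariant $S$-linear map
\[
\psi_\lambda\colon D_\lambda=S\otimes E_\lambda\longrightarrow\bA\Big/\sum_{\mu<\lambda}SE_\mu.
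\]

\begin{proposition}\label{prop:factor}
The map $\psi_\lambda$ factors through $M_\lambda$.
\end{proposition}

\begin{proof}
Put $d=|\lambda|$. We claim that the part of the target of degree $d$ in $Y$ has no type $[\alpha,\beta]<\hl$. For such a weight, comparing partial sums shows that $m=|\alpha|$ is at most $d$. It also shows that if $m=d$, then $\alpha\leq\lambda$ and $\beta\leq\lambda$, with at least one inequality strict.

Highest weight vectors lift to $\kk[X,Y]$, so consider a function \eqref{eqn:hw} of degree $d$ in $Y$ that is nonzero in $\bA$. Then $\tau\in S$, and each word $w_i$ equals $X^a$ or $X^aY$ in $\bA$ for some $a$. Hence $m=d$, and the function equals
\[
\langle\xi,\phi\,Y^{\otimes d}v\rangle=\langle\xi,Y^{\otimes d}\phi\,v\rangle,\qquad\text{where }\phi=\tau\,\pi\,(X^{a_1}\otimes\dots\otimes X^{a_d})
\]
has entries in $S$. The left-hand side is an $S$-linear combination of entries of $\mathbb{S}_\alpha(Y)$, and the right-hand side is an $S$-linear combination of entries of $\mathbb{S}_\beta(Y)$. By Lemma~\ref{lem:E}(i), the function lies in $\sum_{\mu<\lambda}SE_\mu$. This proves the claim, and Proposition~\ref{prop:standard}(i) shows that $\psi_\lambda$ factors through $\nabla_\hl$.

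It remains to treat $\fc_\lambda\nabla_\hl$. Let $i\in\Des(\lambda)$. Our identification of $E_{\varpi_i}$ with $V_{\hat\varpi_i}$ turns $\wedge^iY$ into a nonzero invariant section $\Phi$ of $\End(\wedge^iV)\otimes\cL_{\hat\varpi_i}$ on $G/B$. The lowest weight $-\hat\varpi_i$ of $\End(\wedge^iV)$ has multiplicity one, so the value of $\Phi$ at a flag is an operator of the form
\[
\wedge^iV\longrightarrow\det(V/F_{n-i})\longrightarrow\det F_i\longrightarrow\wedge^iV.
\]
Consequently, the commutator $[\wedge^i(t-X),\Phi]$ restricts on $\tg_\hl$ to $(f_i^+(t)-f_i^-(t))\Phi$. Let $c\in D_{\varpi_i}$ range over the coefficients of powers of $t$ in the entries of this commutator, and let $b$ range over $D_{\lambda-\varpi_i}$. The entries of $\Phi$ span $V_{\hat\varpi_i}$, so as $i$ varies, the images of the products $cb\in D_\lambda$ generate $\fc_\lambda\nabla_\hl$.

Each $c$ maps to zero in $\bA$, because $X$ and $Y$ commute. By Lemma~\ref{lem:E}(ii), the products of $c$ and $b$ in $D$ and in $S\otimes E$ differ by an element of $\bigoplus_{\mu<\lambda}S\otimes E_\mu$. Hence $\psi_\lambda(cb)=0$.
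\end{proof}

\begin{corollary}\label{cor:J}
For $\ell>n/2$ we have $J_\ell=0$. For $\ell\leq n/2$, the module $J_\ell$ is Cohen--Macaulay of dimension $n^2$, and restriction identifies it with the ideal $I_\ell\,\kk[Z_\ell]$.
\end{corollary}

\begin{proof}
The first statement follows from Lemma~\ref{lem:E}(iii). For the second, we use the horospherical contraction of $E$ in the sense of Popov~\cite{Pop86}. The function $\hgt(\lambda):=\sum_i(n+1-2i)\lambda_i$ on $\mathsf{P}$ is additive, nonnegative and strictly increasing for dominance. Filter $S\otimes E$ by the subspaces $\bigoplus_{\hgt(\lambda)\leq s}S\otimes E_\lambda$. By Lemma~\ref{lem:E}, the associated graded ring is $D$, and for the induced filtration on $J_\ell$, the $D$-module $\gr J_\ell$ is a quotient of $\bigoplus_{\ell(\lambda)=\ell}D_\lambda$.

Both $\fa$ and $I_{\ell+1}$ vanish on $Z_\ell$, so $J_\ell$ surjects onto $J':=I_\ell\,\kk[Z_\ell]$. Give $J'$ the quotient filtration. Proposition~\ref{prop:factor} provides surjections
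\[
M(\ell)\longrightarrow\gr J_\ell\longrightarrow\gr J'.
\]
The module $\gr J'$ has the same Hilbert series as the nonzero ideal $J'$, so it has dimension $n^2$. Both maps are therefore isomorphisms by Proposition~\ref{prop:MCM}. In particular, $J_\ell=J'$ and $\gr J_\ell$ is Cohen--Macaulay.

Finally, regard $J_\ell$ as a filtered module over the polynomial ring $S\otimes\Sym(\bigoplus_iE_{\varpi_i})$, where $E_{\varpi_i}$ has filtration degree $\hgt(\varpi_i)$. A graded free resolution of $\gr J_\ell$ lifts to a free resolution of $J_\ell$ of the same length. The Auslander--Buchsbaum formula shows that $J_\ell$ is Cohen--Macaulay.
\end{proof}

\subsection{The filtration by traces}
We now put the ideal $\fa$ back. For $j,\ell\geq 0$, define
\[
A_{j,\ell}:=(I_\ell\fa^j+\fa^{j+1})/(I_{\ell+1}\fa^j+\fa^{j+1}).
\]
Let $f(t)=\det(t-X)$, and let $\Sigma=S^G$ be the polynomial ring on its coefficients. For a monic polynomial $q$ and for $h\in\kk[x]$, write $h[q]$ for the product of the values of $h$ at the roots of $q$. Symmetric tensors are spanned by pure powers, so the elements $h[q]$ span the $\kk$-algebra generated by the coefficients of $q$. We need two $\Sigma$-algebras.

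The first is the ring $\Sigma_\ell$ from \eqref{eqn:Sigma}. It is the polynomial ring on the coefficients of monic polynomials $f^+$ and $f^0$ of degrees $\ell$ and $n-2\ell$, and it is a $\Sigma$-algebra via $f=(f^+)^2f^0$. We map it to the function field of $Z_\ell$ by taking $f^+$ and $f^0$ to be the characteristic polynomials of $X$ on $\im Y\cong V/\ker Y$ and on $\ker Y/\im Y$. On $Z_\ell$ we have
\begin{equation}\label{eqn:action}
h[f^+]\cdot\wedge^\ell Y=\wedge^\ell\big(h(X)Y\big).
\end{equation}
The coefficients of $f^0$ are polynomials in those of $f$ and $f^+$. Hence multiplication by $\Sigma_\ell$ preserves $J_\ell=I_\ell\,\kk[Z_\ell]$.

The second, for $0\leq j\leq n$, is the $\Sigma$-algebra $\Gamma_j$ carrying the universal factorisation $f=qq'$ into monic polynomials with $\deg q=j$. It acts on $S\otimes\wedge^jV$, with $h[q]$ acting as $\wedge^jh(X)$ and $q(t)$ acting as $\wedge^j(t-X)$. To see that this is well defined, it is enough to check on diagonalisable matrices. We obtain a $\Sigma$-linear map
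\[
\tau_j\colon\Gamma_j\longrightarrow A,\qquad\tau_j(\gamma)=\tr(\gamma\circ\wedge^jY).
\]
The matrix $h(X)Y$ has square zero, so Newton's identities give
\[
\tr\wedge^j\big(h(X)Y\big)=\tfrac{1}{j!}\big(\tr h(X)Y\big)^j\qquad\text{for all }j\geq 0.
\]
As $h$ varies, these elements generate $\fa^j$. Thus $\fa^{n+1}=0$, and $\fa^j$ is generated by $\tau_j(\Gamma_j)$ for $j\leq n$. In particular, the $A_{j,\ell}$ for $j\leq n$ and $\ell\leq n/2$ are the factors of a finite filtration of $A$, and $\tau_j$ induces a surjection
\begin{equation}\label{eqn:surj}
\Gamma_j\otimes_\Sigma J_\ell\longrightarrow A_{j,\ell}.
\end{equation}

\begin{proposition}\label{prop:layers}
The $A$-module $A_{j,\ell}$ is a quotient of the direct sum of $\binom{n-2\ell}{j}$ copies of $J_\ell$.
\end{proposition}

\begin{proof}
Put $\Pi:=\Gamma_j\otimes_\Sigma\Sigma_\ell$. The map \eqref{eqn:surj} determines a $\Sigma_\ell$-linear map
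\[
\Psi\colon\Pi\longrightarrow\Hom_A(J_\ell,A_{j,\ell}),\qquad\Psi(\gamma\otimes\sigma)(z)=\tau_j(\gamma)\cdot\sigma z,
\]
where $\Sigma_\ell$ acts on the target by precomposition. The images of the maps $\Psi(u)$ generate $A_{j,\ell}$. It is therefore enough to show that $\Pi/\ker\Psi$ is generated by $\binom{n-2\ell}{j}$ elements over $\Sigma_\ell$. For $s\geq 1$, let $c_s\in\Pi$ be the coefficient of $t^{-s}$ in the expansion of $q'(t)/f^+(t)^2$ at $t=\infty$. We claim that $\ker\Psi$ contains the ideal generated by all the $c_s$.

Fix $h\in\kk[x]$. Over the ring $A((t^{-1}))[\epsilon]$, consider the matrix
\[
\Xi:=t-X-\epsilon\,h(X)Y=(t-X)(1-\epsilon N),\qquad\text{where }N:=(t-X)^{-1}h(X)Y.
\]
Since $N^2=0$, we have
\[
\Xi^{-1}=(t-X)^{-1}+\epsilon\,(t-X)^{-2}h(X)Y\qquad\text{and}\qquad\det\Xi=\sum_{i}(-\epsilon)^if(t)\tr\wedge^iN.
\]
The series $f(t)\tr\wedge^iN$ has coefficients in $\fa^i$, and for $i=j$ it equals $\tau_j(h[q]\,q'(t))$. By Jacobi's formula, the entries of $\det\Xi\cdot\wedge^\ell(\Xi^{-1})$ are minors of $\Xi$ up to sign, so they are polynomials in $t$. The matrix $\wedge^\ell(\Xi^{-1})$ has degree at most $\ell$ in $\epsilon$. Modulo $\fa^{j+1}$, the coefficient of $\epsilon^{j+\ell}$ in $\det\Xi\cdot\wedge^\ell(\Xi^{-1})$ is therefore
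\[
(-1)^j\,\tau_j\big(h[q]\,q'(t)\big)\cdot\wedge^\ell\big((t-X)^{-2}h(X)Y\big),
\]
and this contains no negative powers of $t$ modulo $\fa^{j+1}$. By \eqref{eqn:action}, the second factor equals $h[f^+]\,f^+(t)^{-2}\wedge^\ell Y$ as a matrix over $J_\ell((t^{-1}))$. The entries of $\wedge^\ell Y$ generate $J_\ell$, so
\[
h[qf^+]\cdot c_s\in\ker\Psi\qquad\text{for all }h\in\kk[x]\text{ and }s\geq 1.
\]
The elements $h[qf^+]$ span the subalgebra of $\Pi$ generated by the coefficients of $qf^+$. This subalgebra spans $\Pi$ over $\Sigma_\ell$, because $q=(qf^+)/f^+$ and $q'=f/q$ are obtained by dividing monic polynomials. As $\ker\Psi$ is a $\Sigma_\ell$-submodule, the claim follows.

If $j>n-2\ell$, then one of the $c_s$ equals $1$, and we are done. Otherwise, modulo the $c_s$ we have $q'=(f^+)^2q''$ for a monic polynomial $q''$, and cancelling $(f^+)^2$ from $qq'=f$ gives $qq''=f^0$. Thus $\Pi/(c_1,c_2,\dots)$ is a quotient of the $\Sigma_\ell$-algebra carrying the universal factorisation of $f^0$ with a factor of degree $j$. That algebra is free of rank $\binom{n-2\ell}{j}$.
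\end{proof}

\section{Double covers of the affine line}

To show that the bound in Proposition~\ref{prop:layers} is attained, we compare $\Rep_n(0)$ with a Hilbert scheme. The same comparison lets us deform the double line to any curve $C_g$.

\subsection{Cyclic modules}
Let $T_e=\Spec\kk[g_0,\dots,g_e]$ be the space of polynomials $g=\sum_a g_ax^a$ of degree at most $e$. Write $\mathcal{R}=\Spec\mathcal{A}\to T_e$ for the family of schemes $\Rep_n(g)$, and let $\eta_\ell\in\mathcal{R}$ be the generic point of $Z_\ell$.

\begin{lemma}\label{lem:cyclic}
The morphism $\mathcal{R}\to T_e$ is flat at $\eta_\ell$, and the local ring of $A$ at $\eta_\ell$ has length at least $2^{n-2\ell}$.
\end{lemma}

\begin{proof}
Let $\mathcal{R}^\circ\subset\mathcal{R}\times V$ be the open subscheme where the vector generates $V$ under $X$ and $Y$. It is smooth over $\mathcal{R}$, and it is a $G$-torsor over the relative Hilbert scheme $\mathcal{H}\to T_e$ of $n$ points on the curves $C_g$. In particular, $\dim\Hilb^n(C_0)=n$. Now $\mathcal{H}$ is the zero scheme in $\Hilb^n(\mathbb{A}^2)\times T_e$ of the section $y^2-g(x)$ of the tautological bundle of rank $n$; compare \cite{AIK77} and \cite[Section~5.2]{CY26}. The scheme $\Hilb^n(\mathbb{A}^2)$ is smooth of dimension $2n$ by \cite{Fog68}, so the $n$ local equations form a regular sequence on the fibre over $g=0$. Hence $\mathcal{H}$ is flat along that fibre, and $\mathcal{R}$ is flat at each point of $\Rep_n(0)$ in the image of $\mathcal{R}^\circ$.

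Taking unions defines an \'etale morphism to $\Hilb^n(C_0)$ from the open subset of
\[
\Hilb^2(C_0)^{\ell}\times C_0^{\,n-2\ell}
\]
where the supports are disjoint. The ideals $(x-a-by,y^2)$ form a two-dimensional component $H$ of $\Hilb^2(C_0)$. On the component $H^\ell\times C_0^{\,n-2\ell}$, multiplication by $y$ has rank $\ell$, so this component corresponds to $Z_\ell$. In particular, $\eta_\ell$ lies in the image of $\mathcal{R}^\circ$. The multiplicity of this component is at least $2^{n-2\ell}$, because $C_0$ has multiplicity two. Smooth morphisms preserve the multiplicities of components, so the result follows.
\end{proof}

\begin{theorem}\label{thm:double}
The ring $A$ is Cohen--Macaulay of dimension $n^2$, and it has multiplicity $2^{n-2\ell}$ along $Z_\ell$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:J}, the module $J_\ell$ is torsion-free of rank one on $Z_\ell$. Proposition~\ref{prop:layers} therefore bounds the length of $A$ at $\eta_\ell$ by $\sum_j\binom{n-2\ell}{j}=2^{n-2\ell}$. Equality holds by Lemma~\ref{lem:cyclic}, so each surjection
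\[
J_\ell^{\oplus\binom{n-2\ell}{j}}\longrightarrow A_{j,\ell}
\]
is an isomorphism at $\eta_\ell$. Its kernel is then a torsion submodule of a torsion-free module, so it is zero. Thus $A$ has a finite filtration whose nonzero factors are Cohen--Macaulay of dimension $n^2$.
\end{proof}

\subsection{Main result for commuting matrices}

\begin{proof}[Proof of Theorem~\ref{thm:matrices}]
The ring $\mathcal{A}$ is positively graded by $\deg X=2$, $\deg Y=e+1$ and $\deg g_a=2(e+1-a)$. For the ideal $\mathfrak{m}=(g_0,\dots,g_e)$ of $\kk[T_e]$, consider the surjections
\[
(\mathfrak{m}^s/\mathfrak{m}^{s+1})\otimes_\kk A\longrightarrow\mathfrak{m}^s\mathcal{A}/\mathfrak{m}^{s+1}\mathcal{A}.
\]
These are isomorphisms at each $\eta_\ell$ by Lemma~\ref{lem:cyclic}. The $\eta_\ell$ are the only associated points of $A$ by Theorem~\ref{thm:double}, so the maps are injective. Hence $\mathcal{A}$ is a graded free $\kk[T_e]$-module, and it is Cohen--Macaulay of dimension $n^2+e+1$ because $A$ is Cohen--Macaulay of dimension $n^2$. Every fibre $\Rep_n(g)$ is therefore Cohen--Macaulay of pure dimension $n^2$.

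Suppose that $g\neq 0$. We claim that the locus $\det g(X)=0$ in $\Rep_n(g)$ has dimension less than $n^2$. Matrices $X$ with exactly $s$ distinct eigenvalues, one of which is a root of $g$, form finitely many families of conjugacy classes, each with $s-1$ parameters. Given $X$, the matrix $Y$ lies in the centraliser of $X$. Its trace on each of the $s$ generalised eigenspaces of $X$ takes only finitely many values, because $Y^2=g(X)$, and these traces are independent linear functions on the centraliser. The dimensions of a conjugacy class and of the centraliser sum to $n^2$. The locus thus has dimension at most $(s-1)+n^2-s$, as claimed.

The complement of this locus is therefore dense. It is the scheme of $n$-dimensional modules on the smooth affine curve $C_g^\circ=C_g\setminus\{g=0\}$, and it is smooth because $\Ext^2$ vanishes on a smooth curve. So $\Rep_n(g)$ is generically reduced and Cohen--Macaulay, and hence reduced. If $g$ is not a square, then $C_g^\circ$ is connected. Every module degenerates to a semisimple one, so the smooth dense open subset is connected as well, and $\Rep_n(g)$ is irreducible.
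\end{proof}

\section{On projective curves with double points}

It remains to pass from the curves $C_g$ to projective curves. Throughout this section, $\cC\to T$ is a family as in Theorem~\ref{thm:families}, with a relatively ample line bundle $\cO(1)$.

\subsection{Quot schemes of points}
For a locally free sheaf $\cE$ of rank $r$ on $\cC$, write $\Quot^n_{\cC/T}(\cE)$ for the relative Quot scheme of quotients of length $n$. We reduce to formal neighbourhoods of points of the curve, as Craw--Yamagishi~\cite[Section~6.1]{CY26} do for Hilbert schemes of points.

\begin{proposition}\label{prop:Quot}
The morphism $\Quot^n_{\cC/T}(\cE)\to T$ is flat. Its geometric fibres are reduced and Cohen--Macaulay of pure dimension $rn$.
\end{proposition}

\begin{proof}
Consider first the affine family $y^2=g(x)$ over $T_e$, with $\cE=\cO^{\oplus r}$. Choosing a basis of the quotient gives a $G$-torsor over the Quot scheme. This torsor is the open subscheme of $\mathcal{R}\times V^{\oplus r}$ where the $r$ vectors generate the module. In this case, the statement follows from Theorem~\ref{thm:matrices}.

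In general, the properties in question are open, so it suffices to check them at a closed point $z=[\cE_t\to M]$. Put $O=\widehat{\cO}_{T,t}$, and let $M$ have length $n_i$ at the point $p_i$ of its support. The complete local ring of the fibre $\cC_t$ at $p_i$ is $\kk[[x,y]]/(y^2-x^k)$ for some $k\geq 1$, where $k=1$ at a smooth point. By flatness, $\widehat{\cO}_{\cC,p_i}$ is the quotient of $O[[x,y]]$ by a lift of this equation. After Weierstrass preparation in $y$ and completing the square, the lift becomes $y^2-u\,g_i(x)$. Here, by Weierstrass preparation in $x$, we may take $g_i\in O[x]$ to be a polynomial and $u\in O[[x]]$ to be a unit. Absorbing a square root of $u$ into $y$ gives
\[
\widehat{\cO}_{\cC,p_i}\cong O[[x,y]]/(y^2-g_i(x)).
\]

A deformation of $M$ over an Artinian local $O$-algebra is the direct sum of its stalks at the $p_i$, and each stalk is killed by a power of the maximal ideal. To deform $z$ is therefore the same as to deform, for each $i$, the quotient $\widehat{\cO}_{\cC,p_i}^{\oplus r}\to M_{p_i}$. Let $Q_i$ be the Quot scheme of length $n_i$ quotients of $\cO^{\oplus r}$ on the affine curve $y^2=g_i(x)$ over $O$. We have shown that the complete local ring at $z$ is isomorphic, as an $O$-algebra, to a complete local ring of the fibre product of the $Q_i$ over $O$.

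Each $Q_i$ is a base change of the Quot scheme in the first paragraph. The fibre product is thus flat over $O$, and its closed fibre is reduced and Cohen--Macaulay of pure dimension $\sum_i rn_i=rn$. These properties pass between the local rings involved and their completions, because schemes of finite type over $\kk$ are excellent.
\end{proof}

\subsection{From Quot schemes to moduli of sheaves}
Sending a quotient to its kernel defines a morphism $\Quot^n_{\cC/T}(\cE)\to\cT_r(\cC/T)$ over $T$.

\begin{lemma}\label{lem:cover}
Every $\kk$-point of $\cT_r(\cC/T)$ is the image of a point at which one of these morphisms is smooth.
\end{lemma}

\begin{proof}
Let $F$ be torsion-free of rank $r$ on $C=\cC_t$. The curve $C$ is Gorenstein, so $\mathcal{E}xt^i(F,\cO_C)=0$ for $i>0$. For $m\gg 0$, it follows that $\Ext^1_C(F,\cO_C(m))=0$, and the sheaf $\mathcal{H}om(F,\cO_C(m))$ is globally generated. Take $\cE=\cO(m)^{\oplus r}$. A general map $F\to\cE_t$ is an isomorphism at the generic point of each component of $C$. It is therefore injective, with cokernel of some finite length $n$.

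We check the lifting criterion for smoothness at this point. Given a deformation of $F$ over a small extension of Artinian local rings, the obstruction to extending the map to $\cE$ lies in $\Ext^1_C(F,\cE_t)=0$. Any extension is injective with flat cokernel, because it is injective on the closed fibre. It therefore defines the required point of the Quot scheme.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:families}]
Proposition~\ref{prop:Quot} and Lemma~\ref{lem:cover} show that $\cT_r(\cC/T)\to T$ is flat, with reduced and Cohen--Macaulay geometric fibres. Suppose that $T$ is a normal variety and that the general curve is smooth. Then $\cT_r(\cC/T)$ satisfies Serre's condition $S_2$, because both the base and the fibres do. A point of codimension one either lies in the generic fibre, which is smooth, or is a generic point of a reduced fibre over a point of codimension one in $T$. It is regular in both cases, so the stack is normal.

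The semistable sheaves of Euler characteristic $\chi$ form an open substack. Having rank $r$ on every component is an open and closed condition on torsion-free sheaves (see \cite{Gri14}). Simpson's construction~\cite{Sim94} therefore presents this substack as $[Q/\GL_N]$ for a scheme $Q$, and $U_{\cC/T}(r,\chi)$ is the good quotient of $Q$, which is projective over $T$. Locally, the structure sheaf of the quotient is a ring of invariants of a linearly reductive group. It is thus a direct summand, as an $\cO_T$-module, of the pushforward of $\cO_Q$, and its formation commutes with base change in $T$. Hence flatness, reducedness of the fibres and normality all pass from $Q$ to the quotient. Over the stable locus, $Q$ is a $\mathrm{PGL}_N$-torsor, so the Cohen--Macaulay property descends there too. Theorem~\ref{thm:main} is the case $T=\Spec\kk$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Verlinde}]
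A reduced projective curve with planar singularities is smoothable. We may therefore choose a flat projective family $\cC\to T$ over a smooth connected curve that has $C$ as one fibre and all other fibres smooth. Semistability for $\chi=0$ does not depend on the polarisation. The stable summands of a polystable sheaf with $\chi=0$ also have $\chi=0$, so its automorphism group acts trivially on its determinant of cohomology. By Kempf's descent criterion \cite[Theorem~10.3]{Alp13}, the inverse of this determinant descends to a line bundle on $U_{\cC/T}(r,0)$, and it restricts to $\Theta$ on each fibre. The scheme $U_{\cC/T}(r,0)$ is projective over $T$, and it is flat by Theorem~\ref{thm:families}. The Euler characteristic of $\Theta^k$ is therefore the same on all fibres.
\end{proof}

\end{document}
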